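\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{oss}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{teo}[defin]{Theorem}
\newtheorem{lemma}[defin]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathscr M}
\newcommand{\F}{\mathscr F}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathtt G}
\newcommand{\f}{\mathtt f}
\newcommand{\bd}{\partial}
\newcommand{\dist}{\textnormal{dist}}
\newcommand{\sd}{\textnormal{sd}^\psi}
\newcommand{\ud}{\,\textnormal{d}}

\title[A short convergence proof for nonlinear and nonlocal flows]{A Short Convergence Proof for Variational Nonlinear and Nonlocal Curvature Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

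\begin{document}

\begin{abstract}
We give a short, self-contained proof of De Gennaro's theorem that the Almgren--Taylor--Wang scheme converges, up to subsequences, to a level-set solution of a nonlinear and nonlocal curvature flow with mobility and time-dependent forcing. The nonlinearity is only required to be continuous, non-decreasing and zero at the origin. Compactness and consistency both come from one pointwise inequality, which compares each step of the scheme with a dilation or an erosion of the previous one.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the variational approximation of sets $t\mapsto E_t\subseteq\R^N$ moving with outer normal velocity
\begin{equation}\label{law}
V(x,t)=\psi(\nu_{E_t}(x))\,\G\big(-\kappa(x,E_t)+\f(t)\big).
\end{equation}
The mobility $\psi$ is a norm, the forcing $\f$ is bounded and continuous, and $\G$ is any continuous non-decreasing function with $\G(0)=0$. The curvature $\kappa$ is the first variation of a submodular perimeter $J$, which may be nonlocal. Motion by powers of the mean curvature, truncated or one-sided mean curvature flow, and their fractional analogues are all of this type.

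The minimizing movements scheme goes back to \cite{ATW,LS}. Chambolle \cite{Cha} related it to the level-set formulation of the mean curvature flow. His result was extended to generalized perimeters in \cite{CMP}, and to inhomogeneous flows with forcing and mobility in \cite{CDM}. Nonlinear dissipations are studied in \cite{BK}. For the full law \eqref{law}, De Gennaro \cite[Proposition~3.4 and Theorem~3.5]{DG} showed that the scheme converges along subsequences to a viscosity solution. That proof follows the plan of \cite{CMP} and is the only one we know in this generality. It treats bounded and unbounded sets separately, and it makes three variational computations: for expanding balls, for shrinking balls, and for test functions. When $\G$ is bounded the dissipation takes infinite values, and a truncation has to be carried through the argument.

We give a shorter proof of this result (Theorem~\ref{main}). Let $v$ be obtained from a function $u$ by one step of length $h$, with forcing $f$. If a smooth set $A$ touches $\{v\ge v(x)\}$ from outside at $x$, we show that
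\begin{equation}\label{key intro}
v(x)\le D_{hV}u(x),\qquad V=\G\big(f-\kappa(x,A)\big),
\end{equation}
where $D_r$ is the dilation ($r\ge0$) or erosion ($r\le0$) by a $\psi^\circ$-ball of radius $|r|$. There is no error term, and the inverse of $\G$ does not appear. When $A$ is a level set of a test function, \eqref{key intro} is the viscosity inequality up to a Taylor expansion. When $A$ is the complement of a ball, it leads to a single estimate that yields finite speed of propagation, continuity in time, and the condition at points of zero gradient.

Two further choices keep the proof short. First, we shift the incremental energy by a constant so that it is non-negative and symmetric under complementation. Infinite values and unbounded sets then need no separate treatment, and minimizers exist by submodularity and semicontinuity alone. Second, we prove \eqref{key intro} by translating one fixed set, so that the definition of $\kappa$ applies directly. Neither the convex extension of $J$ nor the subgradient inequality of \cite{CMP} is needed.

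Several ingredients have precedents. Cardaliaguet and Ley \cite{CL} viewed the minimizers of one step as discrete viscosity solutions, for a flow of Bernoulli type. Cutting a minimizer with translated balls, and using translations to prove that it is bounded, appear in \cite{CMP,DG}. The passage to the limit is that of Barles and Souganidis \cite{BS}, and the treatment of vanishing gradients originates in \cite{IS}. Our existence argument adapts a classical proof of the Hahn decomposition; see \cite[Lemma~6.5]{BIS} for bounded continuous submodular functions. No result of these papers is used in the proof.

The hypotheses on $J,\psi,\G,\f$ are those of \cite{DG}. The definition of viscosity solution printed there needs a correction, without which the theorem fails for some $\G$; see Remark~\ref{corrections}. The comparison principle of \cite[Section~4]{DG} is a separate result, under further assumptions on $\kappa$, and we neither use nor reprove it.

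Section~\ref{sect:mms} contains the setting and the analysis of one step of the scheme. The theorem is stated and proved in Section~\ref{sect:main}.

\section{The minimizing movements scheme}\label{sect:mms}

\subsection{Preliminaries}
We write $B_r(x)$ for open Euclidean balls, and $B_r=B_r(0)$. Let $\M$ be the class of measurable subsets of $\R^N$, and $\M_0$ the subclass of sets that are bounded or have bounded complement. Let $\X$ be the space of continuous functions on $\R^N$ that are constant outside a compact set. We fix a smooth $q:\R^N\to[0,1]$ that vanishes only at $0$ and equals $1$ outside $B_1$.

A \emph{$C^2$-set} is a set $A=\{\phi\ge0\}$, where the \emph{defining function} $\phi\in\X\cap C^2$ has $0$ as a regular value. If $\phi_n\to\phi$ in $C^2$, and all these functions are constant outside the same compact set, then $\{\phi_n\ge0\}\to A$ in $C^2$ by the implicit function theorem.

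The polar norm of $\psi$ is $\psi^\circ$, and $c_\psi$ is a constant with $\psi\le c_\psi|\cdot|$, so that $|\cdot|\le c_\psi\psi^\circ$. The functions $\G$ and $\f$ are as in the Introduction. We leave aside the case $\G\equiv0$, in which nothing moves.

\begin{defin}\label{def J}
A \emph{generalized perimeter} is a functional $J:\M\to[0,+\infty]$ that is finite on $C^2$-sets, vanishes on $\emptyset$ and $\R^N$, is invariant under translations and modifications on null sets, is lower semicontinuous in $L^1_{loc}$, and is submodular:
\[
J(E\cap F)+J(E\cup F)\le J(E)+J(F).
\]
It has \emph{curvature} $\kappa$ if, for every $C^2$-set $A$ and $x\in\bd A$, the number $\kappa(x,A)\in\R$ satisfies
\begin{equation}\label{def kappa}
\limsup_{n\to\infty}\frac{J(A)-J(A\setminus W_n')}{|W_n'|}\le\kappa(x,A)\le\liminf_{n\to\infty}\frac{J(A\cup W_n)-J(A)}{|W_n|}
\end{equation}
whenever $W_n'\subseteq A$ and $W_n\subseteq A^c$ have positive measure and converge to $\{x\}$ in the Hausdorff sense.
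\end{defin}

We fix such $J$ and $\kappa$. As in \cite{CMP,DG}, the curvature obeys the following axioms:
\begin{itemize}
\item[(A)] $\kappa(x,A)\ge\kappa(x,A')$ if $A\subseteq A'$ and $x\in\bd A\cap\bd A'$;
\item[(B)] $\kappa(x+y,A+y)=\kappa(x,A)$ for all $y\in\R^N$;
\item[(C)] $\kappa(x_n,A_n)\to\kappa(x,A)$ if $A_n\to A$ in $C^2$ and $\bd A_n\ni x_n\to x$.
\end{itemize}
The lower bound (D) of \cite{DG} on the curvature of balls will not be needed. The function
\[
\overline c(\rho)=\max_{x\in\bd B_\rho}\max\big\{\kappa(x,\overline B_\rho),\,-\kappa(x,B_\rho^c),\,0\big\},\qquad\rho>0,
\]
is finite by (C), and non-increasing by (A) and (B).

All these assumptions are preserved, and $\overline c$ is unchanged, if we pass to the \emph{dual data}
\[
\tilde J(F)=J(F^c),\qquad\tilde\kappa(x,A)=-\kappa(x,\overline{A^c}),\qquad\tilde\G(s)=-\G(-s),\qquad\tilde\f=-\f.
\]

Given $T>0$ and $u_0\in\X$, the level-set form of \eqref{law} on $\R^N\times[0,T]$ is
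\begin{equation}\label{pde}
\bd_tu=\psi(\nabla u)\,\G\big(\f(t)-\kappa(x,\{u(\cdot,t)\ge u(x,t)\})\big),\qquad u(\cdot,0)=u_0.
\end{equation}
Let $\mathcal L$ be the family of functions $\ell\in C^1([0,+\infty))$ with $\ell(0)=\ell'(0)=0$ and
\begin{equation}\label{class L}
\lim_{\rho\to0^+}\ell'(\rho)\,\G\big(\overline c(\rho)+\|\f\|_\infty\big)=0.
\end{equation}

\begin{defin}\label{def visc}
Let $u$ be continuous on $\R^N\times[0,T]$ and spatially constant outside a compact set. It is a \emph{viscosity subsolution} of \eqref{pde} if $u(\cdot,0)\le u_0$ and the following holds. Let $I\subset(0,T)$ be a compact interval, let $\eta\in C^\infty(\R^N\times I)$ be spatially constant outside a compact set, and let $u-\eta$ attain its maximum at $\hat z=(\hat x,\hat t)$, with $\hat t$ interior to $I$.
\begin{itemize}
\item[(i)] If $\nabla\eta(\hat z)=0$ and there are $\ell\in\mathcal L$ and $\omega(\tau)=o(\tau)$ such that
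\[
|\eta(x,t)-\eta(\hat z)-\bd_t\eta(\hat z)(t-\hat t)|\le\ell(|x-\hat x|)+\omega(|t-\hat t|)\quad\text{on }\R^N\times I,
\]
then $\bd_t\eta(\hat z)\le0$.
\item[(ii)] If $\eta(\hat z)$ is a regular value of $\eta(\cdot,\hat t)$, then
\[
\bd_t\eta(\hat z)\le\psi(\nabla\eta(\hat z))\,\G\big(\f(\hat t)-\kappa(\hat x,\{\eta(\cdot,\hat t)\ge\eta(\hat z)\})\big).
\]
\end{itemize}
It is a \emph{supersolution} if $-u$ is a subsolution for the dual data and the initial datum $-u_0$. This amounts to testing at minima, reversing the inequalities for $u(\cdot,0)$ and $\bd_t\eta(\hat z)$, and writing $\G(-\overline c(\rho)-\|\f\|_\infty)$ in \eqref{class L}. A \emph{solution} is both a subsolution and a supersolution.
\end{defin}

The regularity of the level in (ii) is required, as in \cite{CMP}, so that the curvature is defined. Critical levels are discussed in Remark~\ref{critical}.

\begin{oss}\label{corrections}
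We have corrected two misprints in \cite{DG}. The sign in (ii) is the one dictated by \eqref{pde}. The inner curvature in \eqref{def kappa} is a supremum of upper limits, since an infimum would be $-\infty$ already for the usual perimeter.

The third correction concerns $\mathcal L$. In \cite[Definition~2.3]{DG} the growth condition is $\ell'(\rho)\G(\overline c(\rho))\to0$, for subsolutions and supersolutions alike; the other requirements there only make $\mathcal L$ smaller. This agrees with our condition if $\G$ is bounded, if $\G(s)=|s|^{\alpha-1}s$, or if $\G$ is odd and $\f=0$. In general it is too weak. Take the usual perimeter in $\R^2$, with $\psi=|\cdot|$, $\f=0$ and $\G(s)=\min\{s,0\}^3$, so that the printed condition is void. Circles move by $\dot r=-r^{-3}$, and the level-set flow of $\max\{-|x|^4/4,-1\}$ is $\max\{-|x|^4/4-t,-1\}$. At $(0,t)$, $0<t<1$, this function is touched from below by $-\ell(|x|)-t$ for a suitable $\ell$ equal to $\rho^4/4$ near $0$. So it would not be a supersolution. The barriers used in \cite{DG} do involve $\G(-\overline c-\|\f\|_\infty)$, in line with Definition~\ref{def visc}.
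\end{oss}

\subsection{The minimizing movements scheme}
Let $-a=\inf\G$ and $b=\sup\G$. Choose $g(r)\in\G^{-1}(r)$ for $r\in(-a,b)\cup\{0\}$, with $g(0)=0$. For all other $r\in[-\infty,+\infty]$ set $g(r)=\pm\infty$, according to the sign of $r$. Then $g$ is non-decreasing and
\begin{equation}\label{inverse}
r>\G(s)\ \Longrightarrow\ g(r)>s\qquad(s\in\R).
\end{equation}
In particular $g(r)\to+\infty$ as $r\to+\infty$. The dual choice is $\tilde g(r)=-g(-r)$.

The data and the minimizers of the problems below, as well as their complements, are identified with their sets of points of density one. Inclusions between them that hold almost everywhere thus hold everywhere. We put
\[
\sd_E(x)=\inf_{y\in E}\psi^\circ(x-y)-\inf_{y\in E^c}\psi^\circ(x-y),
\]
so that $\sd_{E^c}=-\sd_E$.

Fix $h>0$ and $t\ge0$, and let $f$ be the mean of $\f$ over $[kh,(k+1)h]$, where $k=[t/h]$. For $E\in\M_0$ and $F\in\M$ define
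\begin{equation}\label{energy}
\F^E(F)=J(F)+\int_Fw^++\int_{F^c}w^-\in[0,+\infty],\qquad w=w_E=g(\sd_E/h)-f.
\end{equation}
For bounded $E$, the scheme of \cite{DG} minimizes, among sets of finite measure,
\begin{equation}\label{energy DG}
J(F)+\int_{E\triangle F}|\gamma|-f|F|,\qquad\gamma=g(\sd_E/h).
\end{equation}
The two problems are the same. Indeed, $\gamma^+-f=w^++\beta$ and $\gamma^-=w^-+\beta$ for a function $\beta$ with $|\beta|\le|f|$ that vanishes where $\gamma\ge|f|$, hence outside a bounded set. So \eqref{energy DG} equals $\F^E(F)+\int\beta$ if $|F|<\infty$, while $\F^E(F)=+\infty$ if $|F|=\infty$. Moreover $\F^E(F)=\tilde\F^{E^c}(F^c)$, where $\tilde\F$ is built from the dual data. Since \cite{DG} defines the step for unbounded sets through this duality, \eqref{energy} describes the scheme in both cases.

\begin{lemma}\label{existence}
For $E\in\M_0$, the functional $\F^E$ has a finite minimum, a smallest minimizer $T^-_{h,t}E$ and a largest minimizer $T^+_{h,t}E$. The operators $T^\pm_{h,t}$ preserve inclusions and commute with translations.
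\end{lemma}

\begin{proof}
To see that $m=\inf\F^E$ is finite, we may assume by duality that $E$ is bounded. As $\G\not\equiv0$, the function $g$ is finite at two distinct points $r_1\le0\le r_2$. Take a $C^2$-set $A$ that contains the compact set $\{\sd_E\le hr_1\}$ and lies in the bounded open set $\{\sd_E<hr_2\}$. Then $\gamma$ is bounded on $E\triangle A$, so \eqref{energy DG} is finite at $A$.

If $E\subseteq E'$, then $w_E^+\ge w_{E'}^+$ and $w_E^-\le w_{E'}^-$. Together with submodularity this gives
\begin{equation}\label{lattice}
\F^E(F\cap F')+\F^{E'}(F\cup F')\le\F^E(F)+\F^{E'}(F'),
\end{equation}
because the integrands on the two sides differ only on $F\setminus F'$, where they are $w_E^-+w_{E'}^+$ and $w_E^++w_{E'}^-$.

Take $E'=E$ and set $e=\F^E-m\ge0$. By \eqref{lattice}, and by lower semicontinuity along monotone sequences, both $e(\bigcup_nF_n)$ and $e(\bigcap_nF_n)$ are at most $\sum_ne(F_n)$. Choose $F_n$ with $e(F_n)\le2^{-n}$. The sets $U_k=\bigcup_{n\ge k}F_n$ decrease and $e(U_k)\le2^{1-k}$, so $\bigcap_kU_k$ is a minimizer. Minimizers are stable under countable intersections and unions. Hence there is one of least and one of greatest Gaussian measure, and these are the smallest and the largest.

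Finally, if $F$ and $F'$ are minimizers for $E\subseteq E'$, then by \eqref{lattice} so are $F\cap F'$ and $F\cup F'$, respectively. This proves monotonicity. Translation invariance is inherited from $J$.
\end{proof}

The next lemma is our only further use of minimality. After it, $g$ plays no role.

\begin{lemma}\label{cut}
Let $F$ minimize $\F^E$, let $A$ be a $C^2$-set, and suppose that $W=F\setminus A$ has finite positive measure. Then there is $y\in W$ such that
\[
\sd_E(y)\le h\,\G(f-K),\qquad\text{where }K=\frac{J(A\cup W)-J(A)}{|W|}\in\R.
\]
\end{lemma}

\begin{proof}
Minimality against $F\cap A$, and submodularity, give
\[
J(F)+\int_Ww^+\le J(F\cap A)+\int_Ww^-,\qquad J(F\cap A)+J(A\cup W)\le J(F)+J(A).
\]
All the perimeters here are finite, so $K|W|+\int_Ww^+\le\int_Ww^-$. Therefore $w(y)\le-K$ for some $y\in W$, that is, $g(\sd_E(y)/h)\le f-K$. Now use \eqref{inverse}.
\end{proof}

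\begin{lemma}\label{small step}
There are numbers $\delta_h<\infty$, independent of $E$ and $t$, with $\delta_h\to0$ as $h\to0$, such that every minimizer $F$ of $\F^E$ satisfies
\[
\dist(\cdot,E)\le\delta_h\ \text{ on }F,\qquad\dist(\cdot,E^c)\le\delta_h\ \text{ on }F^c.
\]
\end{lemma}

\begin{proof}
By duality it is enough to prove the first bound. Let $x\in F$, $r>0$ and $E'=E+B_r$. By Lemma~\ref{existence}, $F+z\subseteq T^+_{h,t}E'$ whenever $|z|<r$, so $B_r(x)\subseteq T^+_{h,t}E'$. Apply Lemma~\ref{cut} to this minimizer with $A=B_r(x)^c$. Then $W=B_r(x)$ and $K=-J(B_r^c)/|B_r|$, and we obtain
\[
\dist(x,E)\le2r+c_\psi h\,\G\big(\|\f\|_\infty+J(B_r^c)/|B_r|\big).
\]
The infimum over $r$ of the right-hand side is finite and tends to $0$ with $h$.
\end{proof}

\section{Main result}\label{sect:main}

The scheme acts on a function $u\in\X$ through its superlevel sets:
\[
T_{h,t}u(x)=\sup\big\{s\in\R:\ x\in T^-_{h,t}\{u\ge s\}\big\}.
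\]

\begin{lemma}\label{functions}
Let $u\in\X$ and $v=T_{h,t}u$. Then $v\in\X$, every modulus of continuity of $u$ is one for $v$, and
\begin{equation}\label{rough}
\min_{\overline B_{\delta_h}(x)}u\le v(x)\le\max_{\overline B_{\delta_h}(x)}u\qquad\text{for all }x.
\end{equation}
Moreover, for each $s\in\R$ there are $E_s\in\M_0$ and a minimizer $F_s$ of $\F^{E_s}$ such that
\begin{equation}\label{sandwich}
\{u>s\}\subseteq E_s\subseteq\{u\ge s\},\qquad\{v>s\}\subseteq F_s\subseteq\{v\ge s\}.
\end{equation}
\end{lemma}

\begin{proof}
The function $v$ is bounded because $T^-_{h,t}$ fixes $\emptyset$ and $\R^N$. By Lemma~\ref{existence}, the operator $T_{h,t}$ is monotone and commutes with translations and with the addition of constants. So $u(\cdot+z)\le u+C$ implies $v(\cdot+z)\le v+C$, which proves the claim on moduli. Monotonicity also gives \eqref{sandwich}, with $E_s=\{u\ge s\}$ and $F_s=T^-_{h,t}E_s$. Applying Lemma~\ref{small step} as $s\uparrow v(x)$ and as $s\downarrow v(x)$, we get \eqref{rough}. In particular $v\in\X$.
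\end{proof}

Given $u_0\in\X$, define
\[
u_h(\cdot,t)=u_0\quad\text{for }0\le t<h,\qquad u_h(\cdot,t)=T_{h,t-h}\,u_h(\cdot,t-h)\quad\text{for }t\ge h.
\]

\begin{teo}\label{main}
Let $u_0\in\X$ and $T>0$. Every sequence $h\to0$ has a subsequence along which $u_h$ converges uniformly on $\R^N\times[0,T]$. Each such limit $u$ is bounded, uniformly continuous and constant outside a compact set, and it is a viscosity solution of \eqref{pde}.
\end{teo}

\subsection{Proof of the main result}
Taking complements in \eqref{sandwich} shows that the conclusions of Lemma~\ref{functions} also hold for the pair $(-u,-v)$ and the dual data. We use nothing else about $T_{h,t}$. Hence whatever we prove for $u_h$ also holds for $-u_h$ and the dual data.

For $u\in\X$ and $r\in\R$, let
\[
D_ru(x)=\max_{\psi^\circ(y-x)\le r}u(y)\quad\text{if }r\ge0,\qquad D_ru(x)=\min_{\psi^\circ(y-x)\le-r}u(y)\quad\text{if }r\le0.
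\]
This is continuous in $(r,x)$, monotone in $u$, and commutes with the addition of constants. By the definitions of $\sd_E$ and $\psi^\circ$,
\begin{gather}
E\subseteq\{u\ge s\}\ \text{ and }\ \sd_E(y)<r\quad\Longrightarrow\quad D_ru(y)\ge s,\label{D dist}\\
|D_r\varphi-\varphi-r\,\psi(\nabla\varphi)|\le c_\psi^2\,r^2\,\|\nabla^2\varphi\|_\infty\qquad\text{for }\varphi\in\X\cap C^2.\label{D taylor}
\end{gather}

\begin{lemma}\label{key}
Let $u\in\X$ and $v=T_{h,t}u$. Let $A$ be a $C^2$-set and $x\in\bd A$, with $\{v\ge v(x)\}\subseteq A$. Then
\[
v(x)\le D_{hV}u(x),\qquad\text{where }V=\G\big(f-\kappa(x,A)\big).
\]
\end{lemma}

\begin{proof}
Let $\phi$ be a defining function of $A$. By (C), it suffices to prove the claim for the sets $\{\phi+\sigma q(\cdot-x)\ge0\}$ and then let $\sigma\downarrow0$. So we may assume that $\{v\ge v(x)\}$ meets $\bd A$ only at $x$.

Let $\nu$ be the outer normal to $A$ at $x$. With the sets of \eqref{sandwich}, put
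\[
s_n=v(x)-\tfrac1n,\qquad A_n=A-\tfrac1n\nu,\qquad W_n=F_{s_n}\setminus A_n.
\]
For large $n$ we have $|W_n|>0$, because $W_n$ contains the open neighborhood $\{v>s_n\}\setminus A_n$ of $x$. Also, for large $n$ the sets $W_n$ are uniformly bounded. This is clear if $A^c$ is bounded; if $A$ is bounded, it holds because the value of $v$ at infinity is less than $v(x)$. Any cluster point of a sequence $y_n\in W_n$ lies in $\{v\ge v(x)\}$ and not in the interior of $A$, so it is $x$. Thus $W_n\to\{x\}$ in the Hausdorff sense.

The sets $W_n+\frac1n\nu$ lie in $A^c$ and also converge to $\{x\}$. By translation invariance and \eqref{def kappa}, the quotients
\[
K_n=\frac{J(A_n\cup W_n)-J(A_n)}{|W_n|}=\frac{J\big(A\cup(W_n+\frac1n\nu)\big)-J(A)}{|W_n|}
\]
satisfy $\liminf_nK_n\ge\kappa(x,A)$. Fix $r>hV$. For large $n$, Lemma~\ref{cut} gives $y_n\in W_n$ with
\[
\sd_{E_{s_n}}(y_n)\le h\,\G(f-K_n)<r.
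\]
Hence $D_ru(y_n)\ge s_n$ by \eqref{D dist}. Let $n\to\infty$, and then $r\downarrow hV$.
\end{proof}

We first apply this to complements of balls. Set
\[
\Lambda(\rho)=1+c_\psi\,\G\big(\overline c(\rho)+\|\f\|_\infty\big),\qquad\text{and define }R(\tau)\text{ by}\quad\int_0^{R(\tau)}\frac{\ud\rho}{\Lambda(\rho)}=\tau.
\]
Since $\Lambda$ is finite, non-increasing and at least $1$, the function $R$ is an increasing homeomorphism of $[0,+\infty)$, and
\begin{equation}\label{R}
R(\tau)+h\,\Lambda(R(\tau+h))\le R(\tau+h).
\end{equation}

\begin{lemma}\label{balls}
For all $x\in\R^N$, $t\ge0$ and $k\in\N$,
\[
u_h(x,t+kh)\le\max\big\{u_h(y,t):\ |y-x|\le\delta_h+R(kh)\big\}.
\]
\end{lemma}

\begin{proof}
For $0\le j\le k$, let
\[
S_j=\{u_h(\cdot,t+(k-j)h)\ge u_h(x,t+kh)\},\qquad r_j=\dist(x,S_j).
\]
We show by induction that $r_j\le\delta_h+R(jh)$; the case $j=k$ is the claim. Clearly $r_0=0$. Assume the bound for some $j<k$. Let $x'$ be a point of $S_j$ nearest to $x$, and let $\rho=R((j+1)h)$.

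If $r_j\le\rho$, then \eqref{rough} gives a point of $S_{j+1}$ within distance $\delta_h$ of $x'$, so $r_{j+1}\le\delta_h+\rho$.

If $r_j>\rho$, apply Lemma~\ref{key} at $x'$ with $A=B_{r_j}(x)^c$. Here $c_\psi V\le\Lambda(r_j)\le\Lambda(\rho)$, so there is a point of $S_{j+1}$ within distance $h\Lambda(\rho)$ of $x'$. By \eqref{R},
\[
r_{j+1}\le\delta_h+R(jh)+h\Lambda(\rho)\le\delta_h+\rho.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\textbf{Compactness.} Let $\omega_0$ be a non-decreasing modulus of continuity of $u_0$. By Lemma~\ref{functions} it is one for every $u_h(\cdot,t)$. Let $R^*$ be the maximum of $R$ and its analogue for the dual data. Lemma~\ref{balls} and its dual give
\[
|u_h(x,t)-u_h(x,t')|\le\omega_0\big(\delta_h+R^*(|t-t'|+h)\big).
\]
They also show that, for small $h$ and $t\le T$, all the functions $u_h(\cdot,t)$ equal the value of $u_0$ at infinity outside one fixed ball. The Arzel\`a--Ascoli argument now yields a uniformly convergent subsequence. Any such limit $u$ is bounded, uniformly continuous and constant outside that ball, and $u(\cdot,0)=u_0$. Passing to the limit in Lemma~\ref{balls}, we get
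\begin{equation}\label{limit balls}
u(x,t)\le\max\big\{u(y,t-\tau):\ |y-x|\le R(\tau)\big\}\qquad(0\le\tau\le t\le T).
\end{equation}
By duality, it remains only to show that $u$ is a subsolution. Let $\eta$, $I$ and $\hat z$ be as in Definition~\ref{def visc}.

\smallskip
\textbf{Case (i).} By \eqref{limit balls}, for small $\tau>0$ there is $y$ with $|y-\hat x|\le R(\tau)$ and $u(\hat z)\le u(y,\hat t-\tau)$. Since $u-\eta$ is maximal at $\hat z$, also $\eta(\hat z)\le\eta(y,\hat t-\tau)$. Therefore
\[
\tau\,\bd_t\eta(\hat z)\le\ell(|y-\hat x|)+\omega(\tau)\le\int_0^{R(\tau)}|\ell'|\ud\rho+\omega(\tau)\le\tau\sup_{(0,R(\tau)]}|\ell'|\Lambda+\omega(\tau).
\]
The right-hand side is $o(\tau)$ by \eqref{class L}, so $\bd_t\eta(\hat z)\le0$.

\smallskip
\textbf{Case (ii).} Let $Q(x,t)=q(x-\hat x)+(t-\hat t)^2$ and $\eta_h=\eta+\sigma_hQ$, with $0<\sigma_h\le1$. Let $z_h=(x_h,t_h)$ maximize $u_h-\eta_h$ over $\R^N\times(I\cap h\N)$. Comparison with the point $(\hat x,h[\hat t/h])$ gives $\sigma_hQ(z_h)\le e_h$, where $0<e_h\to0$ and $e_h$ does not depend on $\sigma_h$. We choose $\sigma_h=\sqrt{e_h}$. Then $z_h\to\hat z$ and $\eta_h\to\eta$ in $C^2$, and $t_h-h\in I$ for small $h$.

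By maximality, the set $A_h=\{\eta_h(\cdot,t_h)\ge\eta_h(z_h)\}$ contains $\{u_h(\cdot,t_h)\ge u_h(z_h)\}$. Since the level of $\eta$ is regular, $x_h\in\bd A_h$ and $A_h\to A=\{\eta(\cdot,\hat t)\ge\eta(\hat z)\}$ in $C^2$. Let $f_h$ be the mean of $\f$ over $[t_h-h,t_h]$. By (C),
\[
V_h=\G\big(f_h-\kappa(x_h,A_h)\big)\ \longrightarrow\ V=\G\big(\f(\hat t)-\kappa(\hat x,A)\big).
\]
Lemma~\ref{key} gives $u_h(z_h)\le D_{hV_h}[u_h(\cdot,t_h-h)](x_h)$. By maximality, the same inequality holds with $\eta_h$ in place of $u_h$. Using \eqref{D taylor}, we find
\[
\eta_h(x_h,t_h)\le\eta_h(x_h,t_h-h)+hV_h\,\psi\big(\nabla\eta_h(x_h,t_h-h)\big)+O(h^2).
\]
Dividing by $h$ and letting $h\to0$, we conclude that $\bd_t\eta(\hat z)\le\psi(\nabla\eta(\hat z))\,V$.
\end{proof}

\begin{oss}\label{critical}
The argument also covers levels that are critical away from $\hat x$. Suppose that $\nabla\eta(\hat z)\ne0$, and let $A$ be any $C^2$-set that contains $\{\eta(\cdot,\hat t)\ge\eta(\hat z)\}$ and coincides with it near $\hat x$. Take a cut-off function $\chi$, equal to $1$ near $\hat x$ and with small support, and a defining function $\phi$ of $A$ that equals $\eta(\cdot,\hat t)-\eta(\hat z)$ near the support of $\chi$. By compactness, $\phi\ge-\varepsilon_h$ on $A_h$ for some $\varepsilon_h\to0$. The sets
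\[
\big\{\chi\,(\eta_h(\cdot,t_h)-\eta_h(z_h))+(1-\chi)(\phi+\varepsilon_h)\ge0\big\}
\]
contain $A_h$, have $x_h$ on their boundary, and converge to $A$ in $C^2$. Using them in place of $A_h$ gives (ii) with the curvature $\kappa(\hat x,A)$.
\end{oss}

\end{document}
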